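# Soft spin modes and the onset of a spin-density wave at the nodes of a d-wave superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin response of a two-dimensional d-wave superconductor is calculated analytically in the random phase approximation (RPA), near the wave vector that joins two opposite nodes. For a weak gap Δ it is obtained in closed form, including the curvature of the Fermi surface. The spin mode has a square-root dispersion and ends on the continuum at a finite energy. The inner side of the $2k_F$ anomaly survives pairing. A magnetic instability at the nodal vector therefore stays exactly there, and its threshold moves only by $O(\Delta^2\ln\Delta)$ if there are no other hot spots. The phase boundary is sharp. Among weak two-wave states, the optimal one beyond it coexists with superconductivity, has an amplitude linear in $U-U_c$, and has wave vectors that move away from the nodal vectors.

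## I. Introduction

The static susceptibility of free electrons in two dimensions is [2]

$$\chi_0(Q)=N(0)\Big[1-\mathrm{Re}\sqrt{1-4k_F^2/Q^2}\Big].\tag{1}$$

It is flat up to $2k_F$ and drops steeply beyond. A lattice tilts the plateau, so that its edge is a natural place for a magnetic instability. One may ask what is left of this edge in a d-wave superconductor, where the Fermi surface has shrunk to four points.

Van der Marel [1] computed the RPA modes of such a superconductor numerically. He found that the spin mode softens near the vectors connecting the nodes, and inferred an instability toward a spin-density wave (SDW). He left open whether the phase boundary is sharp, and suggested that the two orders might coexist.

The problem has since been approached from several sides.

(1) Linearizing the band at the hot spots gives an analytic theory of the spin resonance, with a static response unchanged by pairing [3,4]. This fails at the nodal vector, where the two Fermi velocities are antiparallel. Extrapolated there, it has the mode going to zero frequency [4]. Numerically the mode is seen to approach the continuum and fade [5].

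(2) Linearizing at the nodes gives Dirac fermions, which an SDW at exactly the nodal vector can gap [6–8]. Vojta, Zhang and Sachdev [7] noted that this needs fine tuning, unless something locks the ordering vector to the nodes.

(3) The role of curvature is known in the normal state [9,10].

(4) Coexistence of incommensurate magnetism and pairing has been established numerically in renormalized mean-field theories [11].

The aim of this paper is to treat the gap and the curvature together and to solve the nodal instability analytically. There are three results:

- a criterion for pinning at the nodal vector, with a bound on the shift of the threshold (Sec. IV A);
- the full scaling form of the susceptibility, which contains the forms in (1)–(3) as limits, and the dispersion of the soft mode (Sec. IV B);
- the amplitude, wave vector and quasiparticle gap just inside the ordered phase (Sec. IV C).

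All three concern the RPA and its mean-field energy at $T=0$.

## II. The model Hamiltonian

I use the band and gap of Ref. [1]. With $k_x=u+v$ and $k_y=u-v$, so that $d^2k=2\,du\,dv$,

$$\xi_k=-2t(\cos k_x+\cos k_y)-2t'\cos k_x\cos k_y-\mu,\qquad \Delta_k=\Delta\sin u\sin v .\tag{2}$$

A d-wave attraction $g$ is decoupled in the pair channel, and the on-site repulsion $U$ in the spin channel. The spin-channel vertices proportional to the attraction, which Ref. [1] also keeps, are omitted. For an exchange field $\mathbf h(\mathbf r)$, the quasiparticle Hamiltonian and the energy per site at fixed μ are

$$\mathcal H=\xi\tau_3+\Delta_k\tau_1-\mathbf h\cdot\boldsymbol\sigma,\qquad e=-\tfrac14\,\mathrm{tr}|\mathcal H|+\Delta^2/g+\langle \mathbf h^2\rangle/U .\tag{3}$$

Traces are per site. The second-order term of $e$ is $\sum_Q|\mathbf h_Q|^2[1/U-\chi_\Delta(Q)]$. The collective modes are the zeros of $1-U\chi_\Delta(Q,\nu)$, where

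$$\chi_\Delta(Q,\nu)=\int\!\frac{d^2k}{(2\pi)^2}\,\frac{E_kE_{k+Q}-\xi_k\xi_{k+Q}-\Delta_k\Delta_{k+Q}}{2E_kE_{k+Q}}\,\frac{W}{W^2-\nu^2}.\tag{4}$$

Here $E_k^2=\xi_k^2+\Delta_k^2$ and $W=E_k+E_{k+Q}$. The static value is the bubble of two Green functions $G=(i\omega-\xi\tau_3-\Delta_k\tau_1)^{-1}$:

$$\chi_\Delta(Q)=\int\!\frac{d^2k\,d\omega}{(2\pi)^3}\,\frac{\omega^2-\xi_k\xi_{k+Q}-\Delta_k\Delta_{k+Q}}{(\omega^2+E_k^2)(\omega^2+E_{k+Q}^2)} .\tag{5}$$

The threshold is $U_c=1/\max_Q\chi_\Delta(Q)$.

The nodes lie at $(u,v)=(\pm k_0,0)$ and $(0,\pm k_0)$. Near the first of these,

$$\xi=v_F(u-k_0)+bv^2+\dots,\qquad \Delta_k=v_\Delta v+\dots\tag{6}$$

The nodal vectors are $Q_0=(2k_0,0)$ and its three images under the point group. I write $Q=(Q_u,p)$ and make three generic assumptions.

(a) The Fermi curve is regular and contains only these four nodes. Moreover $b\ne0$ and $|k_0|\neq\pi/2$.

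(b) Apart from the tangency at the nodes, the Fermi curve meets its translate by $Q_0$ only transversally, at points where both gaps are nonzero. I call such points *extra hot spots*.

(c) No nonzero translation maps an arc of the Fermi curve onto the Fermi curve.

The signs of ξ, Δ and $k_0$ can be reversed without changing χ or $e$, so we may take $v_F,v_\Delta,b>0$. The symbol ≲ denotes an inequality up to a constant factor, and ≍ denotes it in both directions.

## III. The response near the nesting vector

In Secs. III A–D, Δ is small and $Q$ lies in a small neighbourhood of $Q_0$ that does not depend on Δ.

### A. Normal form at a node

At fixed $v$, $E^2$ has a nondegenerate minimum in $u$. Its value is $\delta(v)^2$, where $\delta=v_\Delta v+O(v^3)$ is odd and analytic. Hence

$$E^2=x^2+\delta^2,\qquad \xi+i\Delta_k=(x+i\delta)\,e^{i\vartheta}.\tag{7}$$

The coordinate $x=\xi+O(\Delta^2)$ is real analytic, and even in $v$ and in Δ. The second identity holds because $\xi+i\Delta_k$ and $x+i\delta$ have the same simple zero in complex $u$, and the same modulus for real $u$. The angle ϑ is real analytic, and odd in $v$ and in Δ.

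Let $u=w(x,v)=k_0+(x-bv^2)/v_F+\dots$ be the inverse function, and let $w'=\partial_xw$. The distance from the $2k_F$ line is measured by the energy

$$q=\tfrac12v_F\,[\,2w(0,p/2)-Q_u\,].\tag{8}$$

I call $q>0$ the inner side.

Put $k+Q=(u_1,v_1)$ and $k=(-u_2,v_2)$, so that $u_1+u_2=Q_u$ and $v_{1,2}=v\pm p/2$. With $\delta_j=\delta(v_j)$, define

$$\delta_\pm=\tfrac12(\delta_1\pm\delta_2),\quad \Omega_j=\sqrt{\omega^2+\delta_j^2},\quad C=\tfrac12(\Omega_1+\Omega_2),\quad \bar\omega=\sqrt{C^2-\delta_+^2}.\tag{9}$$

Note that $|\delta_+|\asymp\Delta|v|$ and $|\delta_-|\asymp\Delta|p|$.

### B. Regular terms

Isolate the nodal region in Eq. (5) with the smooth cutoff $\varphi(v)\varphi(\bar\omega)\varphi_1(u_1-k_0)$. The even function φ falls from 1 to 0 between $\rho_0/2$ and $\rho_0$. The width of $\varphi_1$ is fixed and much larger than $\rho_0$, and $|q|+p^2\ll\rho_0^2$.

In this region each Green function is the sum of two poles, at $u_j=w(\pm i\Omega_j,v_j)$, and a remainder. By Cauchy's formula the remainder is analytic in all variables. Let $\chi^s$ be the product of the two pole parts, integrated over all real $u_1$ without $\varphi_1$. After a partition of unity, $\chi_\Delta-\chi^s$ consists of three kinds of terms.

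(i) *Smooth integrands.* These are even in Δ, so they differ from their normal-state values by $O(\Delta^2)$.

(ii) *One Green function integrated against a smooth matrix.* Take its momentum as the integration variable, so that $Q$-derivatives act only on the matrix. The $\tau_1$ component of the matrix is $O(\Delta)$, and its other components are even in Δ.

Write $\Delta_k=\Delta f_k$ and $r^2=\omega^2+\xi^2$. Pairing changes the $1$ and $\tau_3$ components of $G$ by
$$(i\omega,\xi)\,\frac{\Delta^2f^2}{r^2(r^2+\Delta^2f^2)} .$$
This is odd in $(\omega,\xi)$. It integrates to zero over a disc if $f$, the matrix and the Jacobian are frozen at $r=0$. The corrections to this, and the $\tau_1$ term, are $\lesssim\Delta^2/[r(r+\Delta)]$. Integrating with $r\,dr$ gives $O(\Delta^2\ln\Delta)$.

(iii) *Extra hot spots.* Use Eq. (4), with the two band energies $\xi_1,\xi_2$ as coordinates. Then $Q$ enters only through smooth weights and the two gaps, and $E_j\asymp|\xi_j|+\Delta$. The integrand and its $Q$-derivatives differ from their normal-state values by $\lesssim\sum_j\Delta/[E_j(|\xi_1|+|\xi_2|)]$. The integral of this is $O(\Delta\ln^2\Delta)$.

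Thus $\chi_\Delta-\chi^s$ is smooth in $Q$. It differs from its value at $\Delta=0$ by $O(\epsilon_\Delta)$, as does each of its derivatives. Here

$$\epsilon_\Delta=\begin{cases}\Delta^2\ln(1/\Delta)&\text{without extra hot spots},\\ \Delta\ln^2\Delta&\text{with them.}\end{cases}$$

### C. The singular term

Only pairs of poles on opposite sides of the real $u_1$ axis contribute to $\chi^s$. With $w_j=w(i\Omega_j,v_j)$ they give

$$\chi^s=\frac1{4\pi^2}\int dv\,d\omega\,\varphi\varphi\;\mathrm{Re}\Big[\frac{\mathcal N}{\Omega_1\Omega_2}\,\frac{i\,w_1'w_2'}{w_1+w_2-Q_u}\Big].\tag{10}$$

The factor $\mathcal N$ is the numerator of Eq. (5) at the poles. The gap is odd in $u$, so by Eq. (7), with $\Theta=\vartheta_1+\vartheta_2$,

$$\mathcal N=\omega^2+(\Omega_1\Omega_2+\delta_1\delta_2)\cos\Theta+i(\Omega_1\delta_2+\Omega_2\delta_1)\sin\Theta .$$

The definitions (9) imply

$$\Omega_{1,2}=C\pm\Gamma,\quad \Gamma=\frac{\delta_+\delta_-}{C},\quad \omega^2=\frac{(C^2-\delta_+^2)(C^2-\delta_-^2)}{C^2},\quad \frac{d\omega}{\Omega_1\Omega_2}=\frac{dC}{C\omega}.$$

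Substitution gives $\mathcal N=2(C^2-\delta_-^2)\Lambda^2$, where $\Lambda=\cos\frac\Theta2+i\frac{\delta_+}{C}\sin\frac\Theta2$. We arrive at the exact expression

$$\chi^s=\frac1{\pi^2}\int dv\int_0^\infty d\bar\omega\,\varphi\varphi\;n\,\mathrm{Re}F,\qquad n=\Big(1-\frac{\delta_-^2}{C^2}\Big)_+^{1/2},\tag{11}$$

in which $(\cdot)_+$ is the positive part and

$$F=T/\mathcal D,\qquad T=\Lambda^2w_1'w_2',\qquad \mathcal D=-i(w_1+w_2-Q_u).$$

Let $\bar F$ be $F$ with Γ set to zero at fixed $C$. At $\Gamma=0$ we have $\mathrm{Re}\,\mathcal D\asymp C$, $\mathrm{Re}\,T\asymp1$, $\Theta=O(\delta_+)$ and $\mathrm{Im}\,T=O(C)$, while $\mathrm{Im}\,\mathcal D$ is small. Hence $\mathrm{Re}\bar F\asymp C/|\mathcal D|^2>0$.

Now restore Γ in the region $n>0$. Since $w$ is even in $v$, the quantities $w_1+w_2$ and $w_1'w_2'$ change by $O(|\Gamma pv|+\Gamma^2)$. The angle Θ changes by $O(|\Gamma p|\Delta+\Gamma^2)$. All these changes are $O(\varepsilon\delta_-^2/C)$, with the small factor $\varepsilon=v^2+|\delta_+|$. Therefore

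$$|F-\bar F|\lesssim\varepsilon\,(\delta_-^2/C^2)\,\mathrm{Re}\bar F\lesssim\varepsilon\,(1-n)\,\mathrm{Re}\bar F .$$

It follows that $\chi^s=\bar\chi-P$, where $\bar\chi$ is Eq. (11) with $nF$ replaced by $\bar F$, and

$$P=\frac1{\pi^2}\int dv\,d\bar\omega\,\varphi\varphi\,(1-n)\,[1+O(\varepsilon)]\,\mathrm{Re}\bar F\ \ge0 .\tag{12}$$

This term vanishes at $p=0$ and at $\Delta=0$.

### D. Survival of the plateau

The cutoff $\varphi\varphi$ is an average over sharp rectangles, so it is enough to treat one rectangle. Put $\bar\omega=\rho\cos\psi$ and $v=\rho\sin\psi$, and let $L(\psi)\asymp\rho_0$ be the distance to its boundary.

Because $\delta_+$ is odd in $v$, $C$ continues to an odd analytic function of ρ:

$$C=\kappa\rho\,[1+O(\rho_0^2)],\qquad \kappa^2=\cos^2\psi+v_\Delta^2\sin^2\psi .$$

The ratio $\delta_+/C$ is analytic and bounded. Also, $\bar F$ is even in $v$ at fixed $C$, and $\bar F(-\rho)=-\bar F(\rho)^*$ for real ρ. So

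$$\bar\chi=\frac1{\pi^2}\int_0^{\pi/2}d\psi\int_{-L}^{L}\rho\,\bar F\,d\rho .\tag{13}$$

The denominator of $\bar F$ is proportional to

$$\tfrac12v_F(w_1+w_2-Q_u)=q+iZ_1\kappa\rho-Z_2\,b\rho^2\sin^2\psi ,\tag{14}$$

with analytic factors $Z_{1,2}=1+O(|\rho|+p^2+\Delta^2)$.

Deform the contour to the lower semicircle $|\rho|=L$. There both $i\kappa$ and $-\rho$ lie in the closed upper half plane, at most a right angle apart. The modulus of (14) is therefore $\gtrsim\rho_0(\kappa+\rho_0\sin^2\psi)-|q|\gtrsim\rho_0^2$, uniformly in Δ.

For $q\ne0$, (14) has no real zero either, because $\mathrm{Im}(w_1+w_2)$ has the sign of ρ. The number of zeros in the lower half disc is thus independent of ψ. At $\psi=0$ there is a single zero, near $\rho=iq$.

So *no pole is crossed on the inner side*. For $q<0$ exactly one is crossed. By the symmetry $\rho\to-\rho^*$ it lies on the imaginary axis, at

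$$\rho\simeq-\frac{2i|q|}{\kappa+\kappa_q},\qquad \kappa_q^2=\kappa^2+4b|q|\sin^2\psi .$$

Its residue contributes $-B$, where

$$B=\frac{2|q|}{\pi v_F}\int_0^{\pi/2}\frac{[1+O(\rho_0)]\,d\psi}{\kappa_q(\kappa+\kappa_q)}\ \asymp\ \frac{|q|}{\sqrt{\Delta^2+|q|}}\qquad(q<0).\tag{15}$$

The bracket tends to 1 uniformly as $q,p,\Delta\to0$. For $q\ge0$ we set $B=0$.

The integral over the semicircle is analytic in $Q$, with bounds independent of Δ. On it, $C-\rho\cos\psi$ and $\Lambda-1$ are $O(\Delta^2/\kappa)$, and everything else is analytic in $\Delta^2$. Since $\int d\psi/\kappa=O(\ln\Delta)$, this integral differs from its normal-state value by $O(\Delta^2\ln\Delta)$. Adding it to the regular terms, we obtain

$$\boxed{\ \chi_\Delta(Q)=A_\Delta(Q)-B-P,\qquad B,P\ge0,\qquad A_\Delta=A_0+O(\epsilon_\Delta).\ }\tag{16}$$

The function $A_\Delta$ is smooth and even in $p$, and the estimate holds for each of its derivatives. On the inner side $A_0$ is the Lindhard function. As in Ref. [10], we expand it as

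$$\chi_0(Q)=\chi_0(Q_0)-a_1q-a_2p^2+\dots\qquad(q\ge0).\tag{17}$$

### E. The cusp at fixed gap

Now fix any $\Delta>0$ and let $Q\to Q_0$. Put $X=v_F(u_1-u_2)/2$ and $Y=v_\Delta v$. The linearized Hamiltonians at the two nodes are

$$\pm(X\tau_3+Y\tau_1)-q\tau_3+\tfrac12v_\Delta p\,\tau_1 .$$

A joint rotation of $(X,Y)$ and the τ matrices turns the last two terms into $d\,\tau_3$, with $d=(q^2+v_\Delta^2p^2/4)^{1/2}$. Integrating Eq. (5) over $X$, and setting $\Omega^2=\omega^2+Y^2$, gives the familiar Dirac cusp:

$$\frac{2c}{\pi}\int\Omega\,d\Omega\;\mathrm{Re}\frac1{\Omega+id}=\text{smooth}-c\,d,\qquad c=\frac1{4v_Fv_\Delta}.\tag{18}$$

The lattice Green function differs from the Dirac one by a bounded function. The gradient of that function grows at most as the inverse distance from the node in $(k,\omega)$ space. The difference of the two bubbles therefore has a continuous gradient in $Q$, which by symmetry points along $q$. Hence, for some number η,

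$$\chi_\Delta(Q)=\chi_\Delta(Q_0)-c\,(d-\eta q)+o(d).\tag{19}$$

The nodal vector is a strict local maximum if $|\eta|<1$. Comparing with Eq. (16) at $p=0$ and $q>0$ gives, for small Δ,

$$\eta=1-4v_Fv_\Delta\,[a_1+O(\epsilon_\Delta)].\tag{20}$$

The Dirac cone is thus tilted almost to the point of overturning, and the normal-state slope decides whether it overturns.

## IV. The instability

### A. Threshold and wave vector

Suppose that $a_1,a_2>0$. For $q<0$ the term $B$ outweighs any term linear in $q$. Equations (15)–(17) then give

$$\chi_\Delta(Q_0)-\chi_\Delta(Q)\gtrsim|q|+p^2$$

in a neighbourhood of $Q_0$ that does not shrink with Δ. It remains to control the other wave vectors.

Near any $Q\neq0$, the static integrand of Eq. (4) is at most $1/(|\xi_k|+|\xi_{k+Q}|)$. By assumption (c) and analyticity, $\xi_{k+Q}$ vanishes only to finite order along the Fermi curve. This bound is therefore uniformly integrable, and $\chi_\Delta\to\chi_0$ uniformly away from $Q=0$.

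Near $Q=0$, use $\omega^2-\Delta_k\Delta_{k+Q}\le\Omega_k\Omega_{k+Q}$, where $\Omega_k^2=\omega^2+\Delta_k^2$. This gives

$$\chi_\Delta(Q)\le-\mathrm{Re}\int\frac{d^2k\,d\omega}{(2\pi)^3}\,\frac{1}{(i\Omega_k-\xi_k)(i\Omega_{k+Q}-\xi_{k+Q})} .$$

Shift $k$ by $-i$ times a small fixed vector field supported near the Fermi curve. Choose it to point toward increasing ξ, and along the diagonal near each node. The gaps acquire only small phases, so the square roots stay analytic. Both denominators are now bounded away from zero. As $Q,\Delta\to0$, the right side tends by dominated convergence to the density of states $\chi_0(0)$. We have shown the following.

**Result 1.** *For small Δ, $\chi_\Delta(Q_0)=\chi_0(Q_0)+O(\epsilon_\Delta)$. The nodal vector is a strict local maximum if $a_1>0$, and is not a local maximum if $a_1<0$.*

*If $\chi_0$ has its absolute maximum only at the nodal vectors, with $a_1,a_2>0$, then for all sufficiently small Δ the superconductor becomes unstable exactly at these vectors, and*

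$$U_c(\Delta)=U_c(0)+O(\epsilon_\Delta).$$

This is a locking mechanism of the kind called for in Ref. [7]. It needs no fine tuning.

### B. The soft mode

In this subsection $q$, ν and all other energies are measured in units of $\varepsilon_0=v_\Delta^2/b$. The momenta $p$ and $v$ are measured in units of $v_\Delta/b$. We let $\Delta\to0$ with the scaled variables fixed, and with ν either non-real or below the continuum. The natural unit of χ is

$$\chi_1=v_\Delta/(2\pi v_Fb).$$

The variation of $A_\Delta$ is $O(\Delta^2)=o(\chi_1)$, so three terms remain.

*The term $B$.* Substituting $\cos\psi=v_\Delta\cot\theta$ in Eq. (15) gives

$$\frac B{\chi_1}\to\int_0^{\pi/2}\frac{d\theta}{\sin^2\theta}\Big[1-\big(1+2(|q|-q)\sin^2\theta\big)^{-1/2}\Big].\tag{21}$$

*The term $P$.* The integrand of Eq. (12) is $\lesssim\min(1,p^2/C^2)/C$. This is integrable in the $(\bar\omega,v)$ plane, so we may take the limit under the integral. There $2v_F\mathrm{Re}\bar F\to C/[C^2+(v^2-q)^2]$. Write $C=s$ and $v=s\sin\theta$. Then

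$$-\frac P{\chi_1}\to\frac2\pi\int_0^{\pi/2}d\theta\,[J(p,0)-J(0,0)],$$

$$J(p,\nu)=\int_{|p|/2}^\infty\frac{s\sqrt{s^2-p^2/4}\;ds}{s^2-\nu^2/4+(s^2\sin^2\theta-q)^2}.\tag{22}$$

*The frequency dependence.* The difference $\chi_\Delta(Q,\nu)-\chi_\Delta(Q,0)$ is Eq. (4) with last factor $\nu^2/[W(W^2-\nu^2)]$. Momenta away from the nodes contribute $o(\chi_1)$.

Near the nodes, use $X=(\xi_1-\xi_2)/2$ and $Y=(\Delta_{k+Q}-\Delta_k)/2$ as coordinates. The triangle inequality gives $W\ge2\sqrt{X^2+Y^2}$, so dominated convergence applies again. In the limit $Y=v$, the band energies are $\xi_{1,2}=v^2-q\pm X$, and the measure is $(\chi_1/\pi)\,dX\,dv$.

At fixed $v$, define $s$ by $W^2=4s^2+4(v^2-q)^2$. Then

$$E_1E_2-\xi_1\xi_2-\Delta_k\Delta_{k+Q}=2\big(s^2-\tfrac14p^2\big),\qquad \Big|E_1E_2\frac{dW}{dX}\Big|=2\sqrt{(s^2-\tfrac14p^2)(s^2-v^2)} .$$

Each $s>\max(|v|,|p|/2)$ occurs for two values of $X$. With $v=s\sin\theta$, the frequency-dependent part becomes

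$$\frac{2\chi_1}{\pi}\int_0^{\pi/2}d\theta\,[J(p,\nu)-J(p,0)].$$

*The sum.* With $r^2=s^2-p^2/4$, Eq. (22) takes the elementary form

$$\int_0^\infty\frac{r^2dr}{\mathsf Ar^4+\mathsf Br^2+\mathsf C}=\frac{\pi}{2\sqrt{\mathsf A}\,\sqrt{\mathsf B+2\sqrt{\mathsf{AC}}}} .$$

Hence $J=\pi/\big(2\sin^2\theta\sqrt{1-z\sin^2\theta}\big)$, with $z$ as given below. The term $J(0,0)$ cancels the square root in Eq. (21), and we obtain the following.

**Result 2.** *In this limit*

$$\boxed{\ \frac{\chi_\Delta(Q,\nu)-\chi_\Delta(Q_0,0)}{\chi_1}\to\int_0^{\pi/2}\frac{d\theta}{\sin^2\theta}\Big[\frac1{\sqrt{1-z\sin^2\theta}}-1\Big],\ }\tag{23}$$

$$z=y-\sqrt{y^2+p^2-\nu^2},\qquad y=2q-\tfrac12p^2\sin^2\theta .$$

*On the diagonal $p=0$, the right side equals*

$$\mathbf K(z)-\mathbf E(z),\qquad z=2q-\sqrt{4q^2-\nu^2},\tag{24}$$

*where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $z$.*

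Equation (24) follows from one integration by parts, which gives $z\int_0^{\pi/2}\cos^2\theta\,(1-z\sin^2\theta)^{-3/2}d\theta=\mathbf K-\mathbf E$.

On the diagonal, momentum and frequency enter only through $z$, so the mode equation can be solved. The function $\mathbf K-\mathbf E$ is increasing, and runs from 0 to ∞ on $0<z<1$. For $1/U>\chi_\Delta(Q_0)$ there is thus a unique $z_0\in(0,1)$ with

$$\mathbf K(z_0)-\mathbf E(z_0)=[1/U-\chi_\Delta(Q_0)]/\chi_1 .$$

Holding $z_0$ fixed in the limit and setting $z=z_0$ gives the dispersion

$$\boxed{\ \nu_q^2=z_0\,(4q-z_0),\qquad q>z_0/2 .\ }\tag{25}$$

The continuum starts at $2|q|$ for $q\le\frac12$, and at $\sqrt{4q-1}$ for $q\ge\frac12$. The mode lies below it, and joins it tangentially at $q=z_0/2$, $\nu=z_0$. There is no mode for smaller $q$.

Since $d(\mathbf K-\mathbf E)/dz=\mathbf E/[2(1-z)]$, the pole of the RPA susceptibility is

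$$\frac{\chi_\Delta}{1-U\chi_\Delta}\simeq\frac{4(1-z_0)(2q-z_0)}{U^2\chi_1\mathbf E(z_0)}\;\frac1{\nu_q^2-\nu^2}.\tag{26}$$

Its weight vanishes linearly at the end point.

Below the threshold, therefore, the branch never reaches zero frequency. As the threshold is approached, $z_0\to0$ and the whole branch softens as $2\sqrt{z_0q}$, while its end point moves to the nodal vector.

### C. The ordered state

Fix $\Delta>0$, not necessarily small. Assume that $\chi_\Delta$ has its absolute maximum only at the nodal vectors, with $|\eta|<1$. Result 1 gives conditions under which this holds.

Let $V=-\mathbf h\cdot\boldsymbol\sigma$ and $M=\sup|\mathbf h|$. The part of $e$ beyond second order is $-\int d\omega\,R(\omega)/8\pi$. Here $R$ is $\mathrm{tr}\ln(\omega^2+\mathcal H^2)$ with its terms of order zero and two in $V$ removed. Odd orders vanish by time reversal, so

$$R=-2\,\mathrm{Re}\int_0^1s^3ds\;\mathrm{tr}\big[(GV)^4(1-sGV)^{-1}\big],\qquad\|(1-sGV)^{-1}\|\le1+M/|\omega| .\tag{27}$$

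I use two standard inequalities for trace norms [12]:

$$\|GV\|_j^j\lesssim\langle|\mathbf h|^j\rangle\int\frac{d^2k}{(\omega^2+E_k^2)^{j/2}}\quad(j\ge2),\qquad |\det(1-GV)|\le e^{\|GV\|_2^2/2}.$$

The second applies because $\mathrm{tr}\,GV=0$.

**Stability below $U_c$.** For $|\omega|>M$ these inequalities give $|R|\lesssim M^2\langle\mathbf h^2\rangle/\omega^2$. For $|\omega|<M$ they give $R\lesssim\langle\mathbf h^2\rangle\ln(1/|\omega|)$. So for a weak field of any shape,

$$e[\mathbf h]-e[0]\ge\langle\mathbf h^2\rangle\big[1/U-1/U_c-O(M\ln(1/M))\big].\tag{28}$$

**Reduction to the nodes.** Above $U_c$ I consider the states

$$\mathbf h=\sum_{a=1,2}\big(\mathbf N_ae^{iQ_a\cdot\mathbf r}+\text{c.c.}\big),\tag{29}$$

with small complex vectors $\mathbf N_a$, and with $Q_1,Q_2$ near the two perpendicular nodal vectors. This family includes spirals, stripes and double-$Q$ states.

We need a two-sided bound on $R$ for $|\omega|<M$. The field moves each level by at most $M$, and the number of levels below $E$ grows as $E^2$. Hence the field changes $2\omega\,\mathrm{tr}(\omega^2+\mathcal H^2)^{-1}$ by $O(M^2/|\omega|)$. The ω-derivative of the second-order term is $\lesssim M^2\mathrm{tr}|G|^3\lesssim M^2/|\omega|$. Integrating down from $|\omega|=M$ gives

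$$|R|\lesssim M^2\,[1+\ln(M/|\omega|)] .$$

So $R/M^2$ is dominated by an integrable function of $\omega/M$. The energy beyond second order is $O(M^3)$, uniformly in $Q_a$.

At fixed $\omega/M$, restrict $G$ in Eq. (27) to small discs around the nodes. The discarded part is bounded, whereas $\|G\|_4\asymp M^{-1/2}$, so $R$ changes only by $O(M^{5/2})$. Since $|k_0|\ne\pi/2$, the restricted field connects only opposite nodes.

Suppose that the detunings $d_a$ of Eq. (19) are $O(M)$. Rescaling momenta by $M$ and using dominated convergence then replaces each pair of nodes by its Dirac form, with an error $o(M^3)$ in the energy.

**The nodal energy.** The singular values of $\mathbf N_a\cdot\boldsymbol\sigma$ obey

$$m_{a\pm}^2=|\mathbf N_a|^2\pm|\mathbf N_a\times\mathbf N_a^*| .$$

Each one gives a block $\mu_3(X\tau_3+Y\tau_1)+d\,\tau_3+m\mu_1$, where the Pauli matrices $\mu_i$ act on the node label. The term $\mu_3Y\tau_1$ anticommutes with all the others, so the spectrum is

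$$E_\pm^2=\big(\sqrt{X^2+m^2}\pm d\big)^2+Y^2.\tag{30}$$

With $\zeta=\Omega+id$ we have $\prod_\pm(\omega^2+E_\pm^2)=|X^2+m^2+\zeta^2|^2$. Integration over $X$ gives the energy of the block,

$$-\frac{4c}{\pi}\int\Omega\,d\Omega\;\mathrm{Re}\big[\sqrt{m^2+\zeta^2}-\zeta\big].$$

Now insert

$$\sqrt{m^2+\zeta^2}-\zeta=\frac1\pi\int_{-m}^m\frac{\sqrt{m^2-s^2}}{\zeta+is}\,ds ,$$

and subtract the second-order term using Eq. (18). What remains is

$$\frac{2c}{\pi}\int_{-m}^m\sqrt{m^2-s^2}\,\big(|d+s|-d\big)\,ds .$$

Adding the lattice second-order term from Eq. (19), with $\lambda=(1/U_c-1/U)/c$, gives

$$e[\mathbf h]-e[0]=c\sum_{a,\pm}\Big[\frac2\pi\int_{-m}^{m}\!\sqrt{m^2-s^2}\,|d_a+s|\,ds-(\eta q_a+\lambda)m^2\Big]_{m=m_{a\pm}}+o(M^3).\tag{31}$$

**Minimization.** At fixed $d_a$ the best choice is $p=0$ and $\eta q_a\ge0$. The bracket is then convex in $q_a$. Setting $q_a=m\sin\alpha$, its minimum is at

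$$2\alpha+\sin2\alpha=\pi\eta,\qquad|\alpha|<\pi/2.\tag{32}$$

There the bracket equals $\frac4{3\pi}m^3\cos^3\alpha-\lambda m^2$. The cubic coefficient is positive, and all four brackets can be minimized at once.

The restriction $d_a=O(M)$ loses nothing. A minimizer has energy $\lesssim-\lambda^3$, and hence $M\gtrsim\lambda$. The uniform $O(M^3)$ bound and Eq. (19) then give $d_a|\mathbf N_a|^2\lesssim M^3$. So a wave with $d_a\gg M$ has amplitude $o(M)$. Such a wave drops out of Eq. (27) in the limit and gains no energy at order $M^3$.

Letting Δ relax changes nothing at this order. At $\mathbf h=0$ the energy is strictly convex in $\Delta^2$. The nodes do not move with Δ, and $\chi_\Delta$ is Lipschitz in Δ by Eq. (4). So Δ shifts by $o(M^{3/2})$ and the energy by $o(M^3)$.

Finally, states outside the discs shift the low-lying levels (30) only by $O(M^2)$. This gives the last result.

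**Result 3.** *For $U<U_c$ the d-wave state is stable against every sufficiently weak static exchange field. Just above $U_c$, the lowest small-amplitude state of the form (29) is superconducting and contains both waves, each linearly polarized. To leading order in $U-U_c$,*

$$\boxed{\ |\mathbf N_1|=|\mathbf N_2|=m=\frac{\pi\lambda}{2\cos^3\alpha},\qquad q_a=m\sin\alpha,\qquad E_{\rm gap}=m\,(1-|\sin\alpha|),\ }\tag{33}$$

*with α given by Eq. (32). The energy gain is $\frac43c\lambda m^2$, four times that of the best single spiral.*

The relative orientation of the two polarizations is not fixed at this order.

A theory that holds $Q$ at the nodal vector has $\alpha=0$, and yields the known cubic term of Dirac fermions [13]. For a weak gap that is far from the minimum. Equations (20) and (32) give $\cos^3\alpha\simeq3\pi v_Fv_\Delta a_1$. Taking $U\to U_c$ first and then $\Delta\to0$,

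$$m\simeq\frac{2}{3a_1}\Big(\frac1{U_c}-\frac1U\Big),\qquad \frac{E_{\rm gap}}m\simeq\frac12\,(3\pi v_Fv_\Delta a_1)^{2/3}.\tag{34}$$

The amplitude is set by the normal-state slope alone. It exceeds the locked estimate by a factor of order $1/\Delta$, while the nodal gap is only a small fraction of it.

## V. Examples

### A. Normal state, Dirac and hot-spot limits

Equation (24) contains the three known regimes.

- For $z\to-\infty$ it tends to $-(\sqrt{4q^2-\nu^2}-2q)^{1/2}$, the normal-state singularity [9,10].
- For $|z|\ll1$ it tends to $\pi z/4$, the Dirac cusp with $\eta=1$.
- For $q\gg1$ we have $z\simeq\nu^2/4q$, where $\sqrt q$ is the gap at the hot spots. This is the regime of Refs. [3,4].

Result 1 can be checked in the same scaling theory. At $Q_0$, doing the $X$ integral first, the difference between the paired and normal states is

$$\frac{2\chi_1}\pi\int_0^\infty dv\Big[\ln2v-\frac{v\,\mathrm{arsinh}\,v}{\sqrt{1+v^2}}\Big].$$

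The primitive $v\ln2v-\sqrt{1+v^2}\,\mathrm{arsinh}\,v$ vanishes at both ends. The term of order Δ is indeed absent.

### B. Nearest-neighbour hopping

To find $a_1$ and $a_2$, I use $\chi_0(Q)=\int_0^1N_\ell\,d\ell$. Here $N_\ell$ is the zero-energy density of states of the band $\ell\xi_{k+Q}+(1-\ell)\xi_k$. This follows by writing the Lindhard difference quotient as the integral of a derivative.

Take $t'=0$, $\mu<0$ and $Q$ on the diagonal. The interpolated band is then the original one with $t$ replaced by $t\rho_\ell$, where $\rho_\ell^2=1-4\ell(1-\ell)\sin^2(Q_u/2)$. For $Q_u\le2k_0$,

$$\chi_0=\frac1{2\pi^2t}\int_0^1d\ell\int_0^{\pi/2}\frac{d\theta}{\sqrt{\rho_\ell^2\cos^2\theta+\cos^2k_0\sin^2\theta}} .$$

This has a positive derivative in $Q_u$, so $a_1>0$. There are no extra hot spots, and $\mu>0$ follows by particle-hole symmetry.

Thus at every partial filling except one half, the nodal vector is a strict local maximum for weak Δ. Pairing changes its height only by $O(\Delta^2\ln\Delta)$.

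### C. The dilute t–t′ band

Take $t+t'>0$ as the unit of energy, put $\gamma=t'/(t+t')$, and measure μ from the band bottom. Then $\xi+\mu=k^2+\xi_4+\xi_6+\dots$, with

$$\xi_4=-\frac{k_x^4+k_y^4}{12}-\frac\gamma2k_x^2k_y^2,\qquad \xi_6=\frac{k_x^6+k_y^6}{360}+\frac{\gamma}{24}k_x^2k_y^2k^2 .$$

Put $y=\ell(1-\ell)$, and let a double prime denote the Hessian. To order $Q^4$, the interpolated band has minimum $\epsilon_\ell-\mu$ and half-Hessian $\mathsf H$, where

$$\epsilon_\ell=yQ^2+y(1-3y)\xi_4(Q),\qquad \mathsf H=1+\tfrac12y\,\xi_4''(Q)+\tfrac12y(1-3y)\,\xi_6''(Q).$$

Inside the $2k_F$ line,

$$4\pi N_\ell=(\det\mathsf H)^{-1/2}\big[1+\tfrac18(1+\gamma)(\mu-\epsilon_\ell)+\dots\big].$$

The omitted terms are of second order in $(\mu,Q^2)$, and are isotropic at that order by the square symmetry. Let φ now denote the angle of $Q$ from the $k_x$ axis. Integrating over ℓ gives

$$4\pi\chi_0=\text{const}+\frac{1+\gamma}{48}Q^2+\frac{1+\gamma-6\gamma^2}{2880}Q^4\cos4\varphi+\dots,$$

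where the dots are isotropic second-order terms and higher orders.

On the $2k_F$ line, the anisotropic part of $Q^2$ is $\frac1{12}(1-3\gamma)\mu^2\cos4\varphi$. Along that line $4\pi\chi_0$ therefore varies as

$$\frac{7+2\gamma-37\gamma^2}{960}\,\mu^2\cos4\varphi+O(\mu^3).$$

Outside the line, $N_\ell$ vanishes on an ℓ-interval of length $\asymp\sqrt{1-4k_F^2/Q^2}$. This outweighs the smooth variation at small $Q$. At larger $Q$, $\chi_0$ tends to zero with μ.

The absolute maximum is thus at the nodal vectors, with $a_1,a_2>0$, whenever $\gamma>-1$ and $37\gamma^2>7+2\gamma$. This includes $-0.5<t'/t<-0.3$. At low density and weak gap in this range, all the hypotheses of Results 1–3 are satisfied.

For $-t<t'<-t/2$ at low density, on the other hand, $a_1<0$. The nodal vector is then not even a local maximum. So the statement in Ref. [1] that the susceptibility peaks at the nodal vectors depends on the band, and Eq. (20) says when it holds.

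## VI. Conclusions

The nodal instability found numerically in Ref. [1] has an analytic description. A weak d-wave gap leaves the inner side of the $2k_F$ anomaly intact along the nodal direction. This pins the instability and protects its threshold. The response in its neighbourhood is given by Eq. (23), and the soft mode by Eqs. (25) and (26).

Where the nodal vector is the leading instability, the d-wave state has a sharp limit of stability. Beyond it, the SDW of Eq. (33) grows continuously and coexists with superconductivity.

The state above $U_c$ has been optimized only within the family (29) and at small amplitude. A more complicated texture, or a first-order jump to a large amplitude, is not excluded. Fluctuations beyond the RPA, which matter at such critical points [6,7,10], are not included.
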